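\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Blow Up Without Symmetry for Perturbed 1D Models]{Blow Up Without Symmetry for Perturbed 1D Models of the Axisymmetric 3D Euler Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do, Kiselev and Xu showed that finite time blow up in the Hou-Luo model persists, for certain odd data with a sign, when a smooth symmetric kernel is added to the Biot-Savart law. We remove the symmetry and sign assumptions. First, for the boundary layer kernel of any thickness, and for an open convex set of kernels containing these, every smooth periodic solution with nonconstant temperature blows up. The bound on the lifespan does not depend on the initial vorticity. Secondly, we show that this statement fails for some smooth perturbations, and we prove a substitute that holds for all of them, however large. The initial temperatures that lead to blow up before any prescribed time contain a set which is open in $C^2$ and dense in $C^1$. This set can be chosen uniformly over bounded families of kernels and initial vorticities, and $C^1$ cannot be replaced by $C^{1,\gamma}$ for any $\gamma>0$.
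\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the robustness of singularity formation in a one-dimensional model of the 3D Euler equation. Axisymmetric flows with swirl are governed by
\[
(\partial_t+u^r\partial_r+u^z\partial_z)\frac{\omega^\theta}{r}=\frac{\partial_z(ru^\theta)^2}{r^4},\qquad
(\partial_t+u^r\partial_r+u^z\partial_z)(ru^\theta)=0,
\]
where $(u^r,u^z)$ is recovered from $\omega^\theta$ by solving an elliptic equation. Luo and Hou \cite{LH} computed such flows in a periodic cylinder and observed a singularity forming on the wall $r=1$. There $u^r=0$, and in the variables $x=z$, $\omega=\omega^\theta$, $\theta=(u^\theta)^2$, $u=u^z$ the equations read
\begin{equation}\label{model}
\omega_t+u\omega_x=\theta_x,\qquad \theta_t+u\theta_x=0.
\end{equation}
By analogy with the Boussinesq system we call $\theta$ the temperature. To close \eqref{model} one must prescribe a Biot-Savart law expressing $u$ through $\omega$. The Hou-Luo (HL) model is the choice $u_x=H\omega$, with $H$ the Hilbert transform. Any such choice discards information about the interior of the fluid, so one would like conclusions that do not depend on it.

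Finite time blow up for the HL model was proved by Choi, Hou, Kiselev, Luo, \v Sver\'ak and Yao \cite{six}, following work of Choi, Kiselev and Yao \cite{CKY} on a simpler law. Chen, Hou and Huang \cite{CHH} constructed asymptotically self-similar blow up with computer assistance. Huang, Qin, Wang and Wei \cite{HQWW} found an exact self-similar profile analytically, and Huang and Li \cite{HuangLi} proved its stability up to finite codimension. Shi \cite{Shi} treated the local law $u=-c\omega$. All of these results are set in the class where $\omega$ and $\theta_x$ are odd. For the Boussinesq and Euler equations themselves in this scenario, see Chen and Hou \cite{CH}.

The work closest to ours is that of Do, Kiselev and Xu \cite{DKX}, who proved two theorems on perturbed laws. The first concerns the \emph{modified Hou-Luo kernel}
\begin{equation}\label{modified}
u=k_a*\omega,\qquad k_a(x)=\frac1\pi\log\frac{|x|}{\sqrt{x^2+a^2}},
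\end{equation}
which describes a boundary layer of thickness $a$. They obtain blow up for data with $\omega_0$ and $\theta_0'$ odd and nonnegative on a half period. The second allows any $C^2$ function with $f(-x,-y)=f(x,y)$ to be added to the HL kernel. The data must then, in addition, be concentrated near the origin.

\medskip
Our first result, Theorem \ref{thm:all}, settles the periodic problem for \eqref{modified}. For every $a>0$, every smooth solution with nonconstant $\theta_0$ blows up, at a time
\[
T^*\le C\big((1-e^{-a})\|\theta_0'\|_{L^1}\big)^{-1/2},
\]
where $C$ is an absolute constant. The vorticity $\omega_0$ is arbitrary. Such a bound holds for a class of laws that we call coercive. It includes boundary layers with general nonnegative profiles, in the half-plane or in the cylinder, and an open set of kernels with no symmetry.

\medskip
It is natural to hope that the same is true for every smooth $f$. We show that it is not: each $\theta_0$ gives rise to a global solution for a suitable $f$ (Proposition \ref{prop:global}). Our second result, Theorem \ref{thm:dense}, says that such solutions are exceptional in the scale invariant topology. Fix any $M$ and $T$. There is a set of temperatures, open in $C^2$ and dense in $C^1$, that blow up before time $T$ for all smooth $f$ and $\omega_0$ with $\|f\|_{C^2},\|\omega_0\|_{C^1}\le M$. Neither the kernel nor the data need any symmetry, and the topology $C^1$ is optimal on the H\"older scale. We do not know whether finite lifespan, with no prescribed bound, is dense in $C^\infty$ for every $f$.

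The main difficulty for a general $f$ is that its contribution has no sign, so it must be controlled all the way to the singular time. In \cite{six,DKX} such control comes from an $L^1$ bound on $\omega$, which rests on the symmetry, sign and support of the data. We prove an $L^1$ bound without these assumptions (Proposition \ref{prop:apriori}). The point is that $\|\omega\|_{L^1}$ can be amplified rapidly only at the local maxima of $\theta$, and that the flow near these points can be estimated regardless of what happens elsewhere.

\medskip
Several ingredients come from earlier work. The sign of the commutator $F$ in Section \ref{sec:coercive} is due to Bauer, Kolev and Preston \cite{BKP}; Preston and Washabaugh \cite{PW} used it to show that all nontrivial solutions of the Wunsch equation blow up. Lemma \ref{lem:entropy} is an entropy form of the sub-Gaussian square function estimate of Chang, Wilson and Wolff \cite{CWW}. Pairing $\omega$ with the transported density $\theta_x$, and bounding the growth from below by an entropy, appears in \cite{six} for the model of \cite{CKY}. Accumulating strain over many scales at a small cost in a critical norm is familiar from ill-posedness results such as \cite{BL}.

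\section{The Model Equations}

We work on $\T=\R/2\pi\Z$; other periods are obtained by rescaling. Functions are real valued, data are smooth, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. We put $\hat g(k)=\frac1{2\pi}\int_\T ge^{-ikx}dx$ and
\[
Hg(x)=\frac1{2\pi}\,P.V.\!\int_\T\cot\frac{x-y}2\,g(y)\,dy,\qquad \widehat{Hg}(k)=-i\sgn (k)\,\hat g(k).
\]

Two kinds of Biot-Savart law will appear. The first is the perturbed HL law of \cite{DKX},
\begin{equation}\label{lawf}
u=u_{HL}+u_f,\quad u_{HL}(x)=\frac1\pi\int_\T\log\Big|\sin\frac{x-y}2\Big|\,\omega(y)\,dy,\quad u_f(x)=\frac1\pi\int_\T f(x,y)\omega(y)\,dy,
\end{equation}
where $f\in C^\infty(\T^2)$ is arbitrary. Here $\partial_xu_{HL}=H\omega$ and $\|u_f\|_{C^2}\le C\|f\|_{C^2}\|\omega\|_1$. We write $\mathcal K$ for the space of those $f$ for which $\int_\T f(x,y)\,dy$ does not depend on $x$. This says that constant vorticity produces no strain, as is the case for every convolution kernel.

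The second kind is a Fourier multiplier with a bounded real symbol,
\begin{equation}\label{lawm}
\hat u(k)=-m(|k|)\,\hat\omega(k).
\end{equation}
The HL law has $m(k)=1/k$ for $k\ge1$. A vorticity $\omega(x)\phi(y)$ in the half-plane $y>0$ induces on the boundary a velocity with $m(k)=\int_0^\infty e^{-ky}\phi(y)\,dy$. The kernel \eqref{modified} corresponds to the indicator function $\phi=\mathbf 1_{[0,a]}$, so its symbol is
\[
m_a(k)=\frac{1-e^{-ak}}{k}.
\]
Since $m_a(k)-1/k$ decays exponentially, \eqref{modified} is also of the form \eqref{lawf}, with $f\in\mathcal K$.

We use the standard local theory; see \cite[Proposition 2.1 and Section 4]{DKX}. It follows from energy estimates in which symmetry plays no role.

\begin{proposition}\label{prop:lwp}
For smooth $f$, $\omega_0$, $\theta_0$, the system \eqref{model}, \eqref{lawf} has a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\|u_x\|_\infty\,dt=\infty$.
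\end{proposition}

Let $D_t=\partial_t+u\partial_x$ and let $X(\alpha,t)$ be the flow of $u$, lifted to $\R$. Then $\theta_x(X,t)X_\alpha=\theta_0'(\alpha)$. Thus the measures $\theta_x\,dx$ and $|\theta_x|\,dx$, and their restrictions to an interval moving with the flow, are transported. For any transported density $\rho$ and smooth $g$,
\begin{equation}\label{transport}
\frac d{dt}\int_\T\rho g\,dx=\int_\T\rho\,D_tg\,dx.
\end{equation}
Throughout the paper we write
\[
V=\|\theta_x(t)\|_1=\|\theta_0'\|_1,\qquad E(t)=\|\theta_x(t)\|_2^2\ge \frac{V^2}{2\pi}.
\]

\section{The Modified Hou-Luo Kernel and Other Coercive Laws}\label{sec:coercive}

For a perturbed law, the equation for $H\omega$ is simpler than the equation for $u_x$. Applying $H$ to \eqref{model} gives
\begin{equation}\label{DtH}
D_tH\omega=H\theta_x-Q[u,\omega],\qquad\text{where}\quad Q[v,\omega]=H(v\omega_x)-vH\omega_x,
\end{equation}
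and the right side is affine in the kernel. Set $F=Q[u_{HL},\omega]$; we will see that $F\ge0$. We call a law \emph{$\kappa$-coercive} if
\[
Q[u,\omega](x)\ge\kappa F(x)\qquad\text{for all smooth }\omega\text{ and all }x\in\T,
\]
and \emph{coercive} if this holds for some $\kappa>0$.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ with the following property. If the law is $\kappa$-coercive with $\kappa>0$, and $(\omega,\theta)$ is a smooth solution of \eqref{model} on $\T\times[0,T)$ with $\theta_0$ nonconstant, then
\begin{equation}\label{lifespan}
T\le C\big(\kappa\|\theta_0'\|_1\big)^{-1/2}.
\end{equation}
Moreover:

\smallskip
{\bf (a)} The law \eqref{lawm} is $\kappa$-coercive if, for $k\ge1$, $m(k)$ is nonincreasing and $m(k)\ge2\kappa/k$. In particular, for every $a>0$ the modified Hou-Luo kernel is $\frac12(1-e^{-a})$-coercive.

\smallskip
{\bf (b)} The law \eqref{lawf} is coercive if $f$ is an even function of $x-y$ and the resulting symbol has $m(k)/k$ strictly decreasing for $k\ge1$.

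\smallskip
{\bf (c)} The set of $f\in\mathcal K$ for which \eqref{lawf} is coercive is convex, and is open in $\mathcal K$ for the $C^4$ norm.
\end{theorem}

The power in \eqref{lifespan} is dictated by the symmetry $(\omega,\theta)\mapsto(s\,\omega(x,st),s^2\theta(x,st))$. Part (a) applies to every integrable profile $\phi\ge0$ that is bounded away from zero near the boundary.

The plan is to derive a superlinear differential inequality for
\begin{equation}\label{Y}
Y(t)=\int_\T\big(2\theta_x\omega-|\theta_x|H\omega\big)\,dx.
\end{equation}
We first collect the properties of $Q$. Write $w_k=\hat\omega(k)e^{ikx}$ and $s_n=\sum_{k=1}^nkw_k$.

\begin{lemma}\label{lem:Q}
{\bf (a)} For the law \eqref{lawm},
\[
Q[u,\omega]=2\sum_{k,l\ge1}\min(k,l)\,m(\max(k,l))\,w_k\overline{w_l}=2\sum_{n\ge1}\Big(\frac{m(n)}n-\frac{m(n+1)}{n+1}\Big)|s_n|^2.
\]

{\bf (b)} With $\|\omega\|_*^2=\sum_{k\ge1}|\hat\omega(k)|^2/k$, at every point
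\[
F=2\sum_{k,l\ge1}\frac{\min(k,l)}{\max(k,l)}w_k\overline{w_l}=2\sum_{n\ge1}\frac{2n+1}{n^2(n+1)^2}|s_n|^2\ge\frac38\|\omega\|_*^2.
\]

{\bf (c)} If $f\in\mathcal K$, then $|Q[u_f,\omega]|\le C\|f\|_{C^4}F$.

\smallskip
{\bf (d)} For any $f$, $|Q[u_f,\omega]|\le C\|f\|_{C^2}\|\omega\|_1^2$.
\end{lemma}

\begin{proof}
We have $Q[v,\omega]=\sum_{j,k\in\Z}k\big(\sgn(j+k)-\sgn k\big)\hat v(j)e^{ijx}w_k$. Only terms with $jk<0$ and $|j|\ge|k|$ survive. Grouping conjugate terms,
\begin{equation}\label{QFourier}
Q[v,\omega]=-2\operatorname{Re}\sum_{l\ge k\ge1}\epsilon_{kl}\,k\,w_k\,\overline{\hat v(l)e^{ilx}},
\end{equation}
where $\epsilon_{kl}=2$ for $l>k$ and $\epsilon_{kk}=1$. This gives the first formula in (a). The second follows from
\[
\min(k,l)\,m(\max(k,l))=kl\sum_{n\ge\max(k,l)}\Big(\frac{m(n)}n-\frac{m(n+1)}{n+1}\Big).
\]

The formulas in (b) are the case $m(k)=1/k$. They imply $F\ge\frac32\sum n^{-3}|s_n|^2$. Since $nw_n=s_n-s_{n-1}$, we also have $\|\omega\|_*^2\le4\sum n^{-3}|s_n|^2$.

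For (c), \eqref{QFourier} and Cauchy-Schwarz give $|Q[u_f,\omega]|\le4\|\omega\|_*\sum_{l\ge1}l^2|\hat u_f(l)|$. If $f\in\mathcal K$ and $l\ne0$, then $\hat f(l,0)=0$, so $\hat u_f(l)=2\sum_{k\neq0}\hat f(l,-k)\hat\omega(k)$. As $|\hat\omega(k)|\le|k|^{1/2}\|\omega\|_*$, we get
\[
|Q[u_f,\omega]|\le8\|\omega\|_*^2\sum_{l,k}l^2|k|^{1/2}|\hat f(l,k)|\le C\|f\|_{H^4(\T^2)}\|\omega\|_*^2,
\]
and (b) completes the proof of (c).

For (d), integrate by parts:
\[
Q[v,\omega](x)=\frac1{2\pi}\int_\T\partial_y\Big((v(x)-v(y))\cot\frac{x-y}2\Big)\omega(y)\,dy.
\]
The derivative in the integrand is bounded by $C\|v\|_{C^2}$.
\end{proof}

The next lemma identifies $F$ with the square of a Littlewood-Paley function. For a bounded probability density $\rho$ on $\T$, let $S(\rho)=\int\rho\log(2\pi\rho)\,dx$. By Jensen's inequality,
\begin{equation}\label{Jensen}
\log\frac{2\pi}{|\operatorname{supp}\rho|}\le S(\rho)\le\log\big(2\pi\|\rho\|_2^2\big).
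\end{equation}

\begin{lemma}\label{lem:entropy}
Let $g$ be either $\omega-\hat\omega(0)$ or $H\omega$. Then
\[
\Big(\int_\T\rho g\,dx\Big)^2\le2S(\rho)\int_\T\rho F\,dx.
\]
\end{lemma}

\begin{proof}
Let $\tilde\rho>0$ and $\tilde g$ be the bounded harmonic extensions to $\T\times(0,\infty)$. Since $g$ has mean zero, Parseval's identity gives
\begin{equation}\label{LP}
\int_\T\rho g\,dx=2\iint y\,\nabla\tilde\rho\cdot\nabla\tilde g\,dx\,dy.
\end{equation}
For either choice of $g$ we have $|\nabla\tilde g|^2=4\sum_{k,l\ge1}kl\,e^{-(k+l)y}w_k\overline{w_l}$. Moving the Poisson kernel from $\rho$ to this sum multiplies its $(k,l)$ term by $e^{-|k-l|y}$. Hence
\[
\iint y\,\tilde\rho\,|\nabla\tilde g|^2\,dx\,dy=\int_\T\rho\sum_{k,l\ge1}\frac{kl}{\max(k,l)^2}w_k\overline{w_l}\,dx=\frac12\int_\T\rho F\,dx.
\]
Next, $\Phi(y)=S(\tilde\rho(\cdot,y))$ satisfies $\Phi''=\int_\T|\nabla\tilde\rho|^2/\tilde\rho\,dx$ and $\Phi(0+)=S(\rho)$. Both $\Phi$ and $\Phi'$ decay exponentially. Letting $\varepsilon\to0$ in $\int_\varepsilon^\infty(y-\varepsilon)\Phi''\,dy=\Phi(\varepsilon)$, we find $\iint y|\nabla\tilde\rho|^2/\tilde\rho\,dx\,dy=S(\rho)$. Now apply Cauchy-Schwarz in \eqref{LP}.
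\end{proof}

\begin{lemma}\label{lem:Y}
Let $\theta_0$ be nonconstant and put $\mathcal F=\int|\theta_x|F\,dx$. For any law, a smooth solution of \eqref{model} satisfies
\[
Y'\ge E+\int_\T|\theta_x|\,Q[u,\omega]\,dx,\qquad |Y|^{3/2}\le CV^{1/4}E^{1/4}\mathcal F^{3/4}.
\]
\end{lemma}

\begin{proof}
By \eqref{transport} and \eqref{DtH}, $Y'=2E-\int|\theta_x|H\theta_x+\int|\theta_x|Q[u,\omega]$. The middle term is at least $-E$, because $H$ has norm one on $L^2$.

The functions $\rho_\pm=2(\theta_x)_\pm/V$ are probability densities, and
\[
Y=V\int_\T(\rho_+-\rho_-)(\omega-\hat\omega(0))\,dx-\frac V2\int_\T(\rho_++\rho_-)H\omega\,dx.
\]
By \eqref{Jensen}, $S(\rho_\pm)\le\log(8\pi E/V^2)\le C(E/V^2)^{1/3}$. Also $\int\rho_\pm F\le2\mathcal F/V$. Lemma \ref{lem:entropy} then gives $Y^2\le CV^{1/3}E^{1/3}\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Coercivity and Lemma \ref{lem:Y} give $Y'\ge E+\kappa\mathcal F$. The right side is at least $V^2/2\pi$, and is also at least $E^{1/4}(\kappa\mathcal F)^{3/4}$. Therefore
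\[
Y'\ge c\big(V^2+\kappa^{3/4}V^{-1/4}|Y|^{3/2}\big).
\]
Whatever the value of $Y(0)$, it follows that
\[
T\le\frac1c\int_{-\infty}^\infty\frac{dY}{V^2+\kappa^{3/4}V^{-1/4}|Y|^{3/2}}=C(\kappa V)^{-1/2}.
\]

For (a) and (b), compare the coefficients of $|s_n|^2$ in Lemma \ref{lem:Q}(a) and (b). In case (a),
\[
\frac{m(n)}n-\frac{m(n+1)}{n+1}\ge\frac{m(n)}{n(n+1)}\ge\frac{2\kappa}{n^2(n+1)}\ge\kappa\,\frac{2n+1}{n^2(n+1)^2}.
\]
The symbol $m_a(k)=\int_0^ae^{-ky}dy$ is decreasing and is at least $(1-e^{-a})/k$. In case (b), $m(k)-1/k$ decays faster than any power. So the ratio of the coefficients is positive and tends to $1$, and hence has a positive lower bound. In (c), convexity holds because $Q[u,\omega]$ is affine in $f$, and openness follows from Lemma \ref{lem:Q}(c).
\end{proof}

\section{Stability of Blow Up for Arbitrary Perturbations}

We now consider \eqref{lawf} with a general smooth $f$. Some restriction on the data is then unavoidable.

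\begin{proposition}\label{prop:global}
For every smooth nonconstant $\theta_0$ there is $f\in\mathcal K$ such that $\omega=t\theta_0'$, $\theta=\theta_0$ is a global solution of \eqref{model}, \eqref{lawf}. If $\theta_0$ is even, then $f(-x,-y)=f(x,y)$.
\end{proposition}

\begin{proof}
Let $g$ be the HL velocity of the vorticity $\theta_0'$, and take $f(x,y)=-\pi g(x)\theta_0'(y)/\|\theta_0'\|_2^2$. Then $u\equiv0$. If $\theta_0$ is even, both $g$ and $\theta_0'$ are odd.
\end{proof}

There are also convolution examples, such as $f=\cos(x-y)$, $\omega=t\sin x$, $\theta=1-\cos x$. The main result of this section shows that stable blow up nevertheless occurs near all data, for all kernels.

\begin{theorem}\label{thm:dense}
For $M,T>0$, let $\mathcal B(M,T)$ be the set of $\theta_0\in C^\infty(\T)$ with the following property: the solution of \eqref{model}, \eqref{lawf} has $T^*\le T$ for all smooth $f$ and $\omega_0$ with
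\[
\|f\|_{C^2}\le M,\qquad\|\omega_0\|_{C^1}\le M.
\]
Then $\mathcal B(M,T)$ contains a subset of $C^\infty(\T)$ that is open for the $C^2$ norm and dense for the $C^1$ norm. It is not dense for the $C^{1,\gamma}$ norm, for any $0<\gamma<1$.
\end{theorem}

Fix $R\ge1$ and put $d=1/(8R)$. Let $\mathcal Z$ be the set of critical points of $\theta_0$. We will work with kernels and data that satisfy:

\begin{itemize}
\item[(A1)] $\|f\|_{C^2}$, $\|\omega_0\|_{C^1}$ and $\|\theta_0'\|_\infty$ are at most $R$;
\item[(A2)] the points of $\mathcal Z$ are at least $8d$ apart, and $|\theta_0'(x)|\ge R^{-1}\dist(x,\mathcal Z)$;
\item[(A3)] $|\theta_0'(x)|\le R\dist(x,\alpha)$ for every $x$ and every local maximum $\alpha$ of $\theta_0$.
\end{itemize}

\noindent
No upper bound on $\theta_0''$ is imposed at the minima. Until the proof of Theorem \ref{thm:dense}, constants $c,C>0$ and those implicit in $O(\cdot)$ depend only on $R$. By (A2), there are at most $2\pi R$ critical points, all nondegenerate, and
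\begin{equation}\label{mass}
\int_I|\theta_0'|\,dx\ge c|I|^2\qquad\text{for every interval $I$ with }|I|\le2\pi.
\end{equation}
Indeed, on at least half of $I$ the distance to $\mathcal Z$ is at least $|I|/(8\pi R)$. In particular $c\le V\le C$ and $E\ge c$.

We split the vorticity into a transported part and a generated part:
\[
\omega=\omega^0+\eta,\qquad\omega^0(X(\alpha,t),t)=\omega_0(\alpha),\qquad\eta(X(\alpha,t),t)=\theta_0'(\alpha)\int_0^t\frac{ds}{X_\alpha(\alpha,s)}.
\]
Thus $D_t\eta=\theta_x$, and $\eta$ has the sign of $\theta_x$. The next estimate remains valid up to the singular time, however early that may be.

\begin{proposition}\label{prop:apriori}
There is $T_0=T_0(R)\in(0,1]$ such that under (A1)--(A3), for all $t<\min(T_0,T^*)$ and all $\alpha$,
\[
\|\omega(t)\|_1\le2\pi R+1,\qquad|X(\alpha,t)-\alpha|\le d/8.
\]
\end{proposition}

\begin{proof}
Let $\alpha_j$ be the local maxima of $\theta_0$, let $x_j=X(\alpha_j,t)$, and put
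\[
Z_j(t)=\int_{|z|<d}\frac{|\eta(x_j+z,t)|}{|z|}\,dz.
\]
Since $\eta(x_j,t)=0$, these functions are continuous, and they vanish at $t=0$. Suppose that $t_1<\min(T_0,T^*)$ and
\begin{equation}\label{boot}
\|\eta\|_1\le1,\qquad\max_jZ_j\le B\qquad\text{on }[0,t_1].
\end{equation}
We will choose $B$, and then $T_0$, so that both bounds improve by a factor of two. The constants $c,C$ below do not depend on $B$. Note that \eqref{boot} gives $\|\omega\|_1\le2\pi R+1$. Hence, by Lemma \ref{lem:Q}(d),
\begin{equation}\label{errors}
\|u_f\|_{C^2}\le C,\qquad Q[u,\omega]=F+O(1).
\end{equation}

\medskip\noindent
{\bf Step 1: particles move little.} By Lemma \ref{lem:Y} and \eqref{errors},
\[
Y'\ge E+\mathcal F-C\ge\tfrac12E+c|Y|^{3/2}-C,\qquad|Y(0)|\le C.
\]
Multiply by $s^3$, where $s=t_1-t$, and integrate by parts over $[0,t_1]$. Young's inequality $3s^2|Y|\le cs^3|Y|^{3/2}+C$ absorbs the term with $Y$, and leaves $\int_0^{t_1}s^3E\,dt\le C$. By H\"older's inequality,
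\begin{equation}\label{Eint}
\int_0^{t_1}E^{1/8}dt\le\Big(\int_0^{t_1}s^3E\,dt\Big)^{1/8}\Big(\int_0^{t_1}s^{-3/7}dt\Big)^{7/8}\le Ct_1^{1/2}.
\end{equation}
The kernel in \eqref{lawf} is logarithmic, so $\|u\|_8\le C\|\omega\|_1\le C$. Also $\|\theta_x\|_{8/7}\le V^{3/4}E^{1/8}$. Hence for $t\le t_1$,
\[
\int_\T|\theta_0'(\alpha)|\,|X(\alpha,t)-\alpha|\,d\alpha\le\int_0^{t_1}\!\!\int_\T|\theta_x||u|\,dx\,dt\le Ct_1^{1/2}.
\]
Suppose that $|X(\alpha,t)-\alpha|\ge d/8$ for some $\alpha$. Since $X$ is increasing in $\alpha$, the displacement is at least $d/16$ on an interval of length $d/16$. By \eqref{mass}, the left side above is then at least $cd^3$, which is impossible if $T_0$ is small. So all displacements are at most $d/8$, and the critical points of $\theta(\cdot,t)$ stay at least $7d$ apart. In particular,
\begin{equation}\label{signmax}
z\,\eta(x_j+z,t)\le0\qquad\text{for }|z|\le d.
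\end{equation}

\medskip\noindent
{\bf Step 2: the flow near a maximum.} Let $0<\beta-\alpha_j\le d/4$ and $r(t)=X(\beta,t)-x_j$, so that $0<r\le d/2$. We bound $r'=u(x_j+r)-u(x_j)$ from below. The term $u_f$ contributes $O(r)$. The HL velocity of the bounded function $\omega^0$ is log-Lipschitz and contributes $O(r\log(1/r))$. The HL velocity of $\eta$ contributes
\[
\frac1\pi\int_{-\pi}^\pi\log\left|\frac{\sin\frac{r-z}2}{\sin\frac z2}\right|\eta(x_j+z)\,dz=\frac1\pi\int_{|z|<d}\log\frac{|r-z|}{|z|}\,\eta(x_j+z)\,dz+O(r).
\]
By \eqref{signmax}, the last integrand is nonnegative except for $0<z<r/2$. There the logarithm lies between $0$ and $r/z$, so the integral is at least $-rZ_j$. Altogether,
\[
r'\ge-C(1+B)\,r\log(1/r).
\]
If $T_0$ is small in terms of $B$ and $R$, this gives $r(t)\ge r(0)^{3/2}$. The same argument applies on the left of $\alpha_j$. Since the flow preserves order, we conclude that
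\begin{equation}\label{holder}
\dist(X(\beta,t),x_j)\ge c\dist(\beta,\alpha_j)^{3/2}\qquad\text{for all }\beta\in\T.
\end{equation}
With (A3), this yields
\[
|H\theta_x(x_j)|\le C\int_\T\frac{|\theta_0'(\beta)|}{\dist(X(\beta,t),x_j)}\,d\beta\le C.
\]
By (A1) and \eqref{holder} we also have $|\omega^0(y)-\omega^0(x_j)|\le C\dist(y,x_j)^{2/3}$, and so $|H\omega^0(x_j)|\le C$.

Now evaluate \eqref{DtH} along $x_j(t)$. Since $F\ge0$, \eqref{errors} gives $\frac d{dt}H\omega(x_j)\le C$. As $\|H\omega_0\|_\infty\le C$, we get $H\omega(x_j)\le C$, and therefore $H\eta(x_j)\le C$. On the other hand, \eqref{signmax} shows that $H\eta(x_j)=Z_j/\pi+O(1)$. Thus $Z_j\le C_0$, where $C_0$ depends only on $R$. We fix $B=2C_0$.

\medskip\noindent
{\bf Step 3: the $L^1$ norm.} Since $\eta$ has the sign of $\theta_x$,
\begin{equation}\label{L1}
\frac d{dt}\|\eta\|_1=V+\int_\T|\eta|\big(H\eta+H\omega^0+\partial_xu_f\big)\,dx.
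\end{equation}
Write $\eta=\eta_+-\eta_-$ with $\eta_\pm\ge0$. By the antisymmetry of $H$,
\[
\int_\T|\eta|H\eta\,dx=\frac1\pi\iint\eta_-(x)\eta_+(y)\cot\frac{x-y}2\,dx\,dy.
\]
The kernel is at most $2/d$ unless $0<x-y<d$ modulo $2\pi$. In that case, if $\eta_-(x)\eta_+(y)>0$, then $\theta_x(y)>0>\theta_x(x)$. So some $x_j$ lies between $y$ and $x$, and the kernel is at most $2/(x-x_j)$. It follows that
\[
\int_\T|\eta|H\eta\,dx\le\|\eta\|_1\Big(\frac{\|\eta\|_1}d+\sum_jZ_j\Big)\le C(1+B).
\]

To estimate $H\omega^0$, let $0<h<\pi$ and let $I$ be the preimage of $[x-h,x+h]$ under the flow. By \eqref{mass} and Cauchy-Schwarz, $c|I|^2\le(2hE)^{1/2}$. Since also $|I|\le2\pi$, we have $|I|\le C(hE)^{1/8}$. Hence
\[
|H\omega^0(x)|\le\frac1\pi\int_0^\pi\frac{|\omega^0(x+h)-\omega^0(x-h)|}h\,dh\le CE^{1/8}.
\]
Inserting these bounds in \eqref{L1} and using \eqref{Eint}, we obtain $\|\eta\|_1\le C(1+B)t_1^{1/2}$. This is at most $1/2$ if $T_0$ is small.

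By continuity, \eqref{boot} holds for every $t_1<\min(T_0,T^*)$, and the proposition follows.
\end{proof}

Next we show that a rounded corner at a minimum of $\theta_0$ forces a singularity. The slope of the corner may be small, provided that it persists over many scales.

\begin{proposition}\label{prop:corner}
Assume (A1)--(A3). Suppose that for some local minimum $\alpha_0$ of $\theta_0$ and some $\lambda\in(0,d)$,
\begin{equation}\label{corner}
\|\theta_0''\|_\infty\le R/\lambda,\qquad\theta_0'\ge1/R\quad\text{on }[\alpha_0+\lambda/2,\alpha_0+d].
\end{equation}
If $N=\log(1/\lambda)$ is sufficiently large in terms of $R$, then
\[
cN^{-1/2}\le T^*\le CN^{-1/2}\log N.
\]
\end{proposition}

\begin{proof}
{\bf Step 1: an initial period of bounded distortion.} Consider times $t<\min(1,T^*)$ for which $\int_0^t\|u_x\|_\infty ds\le1$. Then $e^{-1}\le X_\alpha\le e$. It follows that
\[
\|\theta_x\|_\infty+\|\omega^0\|_{C^1}+\|u_f\|_{C^2}\le C,\qquad\|\eta\|_\infty\le Ct,\qquad\|u_{xx}\|_2\le\|\eta_x\|_2+C.
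\]
We have $D_t\eta_x=\theta_{xx}-u_x\eta_x$ and $D_t\theta_{xx}=-2u_x\theta_{xx}-u_{xx}\theta_x$. The $L^2$ energy estimate for this pair gives $\|\theta_{xx}\|_2\le C/\lambda$, and the first equation then gives $\|\eta_x\|_2\le Ct/\lambda$. Therefore
\[
\|H\eta\|_\infty\le Ct\int_0^\pi\min\big(1,h^{1/2}/\lambda\big)\frac{dh}h\le CNt,
\]
and so $\int_0^t\|u_x\|_\infty ds\le C(t+Nt^2)$. This is at most $1/2$ for $t\le t_*=c_*N^{-1/2}$, if $c_*$ is small. By continuity and Proposition \ref{prop:lwp}, $T^*>t_*$ and $X_\alpha\le e$ on $[0,t_*]$.

\medskip\noindent
{\bf Step 2: compression of the corner.} Let $t_2=C_1N^{-1/2}\log N$, with $C_1$ to be chosen, and suppose that $T^*>2t_2$. For large $N$ we have $t_*<t_2$ and $2t_2<T_0$. Thus Proposition \ref{prop:apriori} and \eqref{errors} hold on $[0,2t_2]$. Set
\[
x_0=X(\alpha_0,t),\qquad I=[x_0,X(\alpha_0+\lambda,t)],\qquad\mu=\int_I\theta_x\,dx,\qquad\rho=\mu^{-1}\theta_x\mathbf 1_I.
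\]
The mass $\mu\ge\lambda/(2R)$ is constant, $|I|\le2d$, and $\rho$ is a transported probability density. Define
\[
A=-\int\rho H\omega,\qquad J=\int\rho\,\omega,\qquad P=\mu\|\rho\|_2^2,\qquad\mathcal G=\int\rho F,\qquad S=S(\rho).
\]
By \eqref{transport}, \eqref{DtH} and \eqref{errors},
\begin{equation}\label{system}
J'=P,\qquad S'=-\int\rho u_x=A+O(1),\qquad A'=\mathcal G-\int\rho H\theta_x+O(1).
\end{equation}
Since $\int\rho H\rho=0$, the part of $\theta_x$ inside $I$ drops out of the last integral:
\[
-\int\rho H\theta_x=\frac1{2\pi}\int_I\rho(x)\int_{\T\setminus I}\cot\frac{y-x}2\,\theta_x(y)\,dy\,dx.
\]
For $|y-x_0|\le4d$ and $y\notin I$, both $\theta_x(y)$ and the cotangent have the sign of $y-x_0$, so the integrand is nonnegative. The other $y$ are at distance at least $2d$ from $I$ and contribute $O(1)$.

For $t\le t_*$ we can say more. If $y=X(\alpha_0+\beta,t)$ with $\lambda<\beta<d$, then $0<y-x\le y-x_0\le e\beta<4d$ and $\theta_x(y)\,dy\ge R^{-1}d\beta$. These $y$ contribute at least $c\log(d/\lambda)$. Hence
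\begin{equation}\label{Aprime}
A'\ge\mathcal G-C\quad\text{on }[0,2t_2],\qquad A'\ge cN-C\quad\text{on }[0,t_*].
\end{equation}
As $|A(0)|\le C$, we get $A\ge-C$ throughout, and $A\ge cN^{1/2}-C$ for $t\ge t_*$. By \eqref{Jensen}, $S(0)\ge\log(2\pi/\lambda)$. Integrating the equation for $S$ and using \eqref{Jensen} again,
\[
P\ge\frac{\mu}{2\pi}e^S\ge c\exp\big(cN^{1/2}(t-t_*)\big)\qquad\text{for }t_*\le t\le2t_2.
\]
The constants here do not depend on $C_1$. We fix $C_1$ so large that $P\ge N^3$ on $[t_2,2t_2]$.

\medskip\noindent
{\bf Step 3: blow up.} On $[t_2,2t_2]$ we have
\[
S\le\log(2\pi P/\mu)\le N+\log P+C\le CP^{1/3}.
\]
Let $W=A+J$. Since $|\hat\omega(0)|\le C$, Lemma \ref{lem:entropy} gives $|W|\le C+CP^{1/6}\mathcal G^{1/2}$. By Young's inequality, $|W|^{3/2}\le C(P+\mathcal G)$. From \eqref{system} and \eqref{Aprime}, for large $N$,
\[
W'\ge P+\mathcal G-C\ge c\big(N^3+|W|^{3/2}\big).
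\]
A finite function can satisfy this inequality only on an interval of length at most
\[
\frac1c\int_{-\infty}^\infty\frac{dW}{N^3+|W|^{3/2}}=\frac CN.
\]
For large $N$ this is less than $t_2$, a contradiction. Thus $T^*\le2t_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Morse functions are dense in $C^1$. So it is enough to approximate a Morse function $\bar\theta$ in $C^1$ by points of the $C^2$ interior of $\mathcal B(M,T)$. We may assume that $\bar\theta$ has a local minimum at $0$. Choose $\delta\in(0,1)$ with $\bar\theta''>0$ on $[-2\delta,2\delta]$.

Let $0\le\chi\le1$ be smooth and even, supported in $(-2\delta,2\delta)$, and equal to $1$ on $[-\delta,\delta]$. Let $\psi$ be smooth, odd and nondecreasing, with $\psi=1$ on $[1/4,\infty)$. For $\varepsilon>0$ and $0<\lambda<\delta$, define
\[
\theta_\lambda(x)=\bar\theta(x)+\varepsilon\int_{-\pi}^x\chi(y)\psi(y/\lambda)\,dy,\qquad|x|\le\pi.
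\]
The integrand is odd, so the added term is supported in $(-2\delta,2\delta)$. Its $C^1$ norm is at most $3\varepsilon$.

The function $\theta_\lambda$ has the same critical points as $\bar\theta$, and $|\theta_\lambda'|\ge|\bar\theta'|$ everywhere. It coincides with $\bar\theta$ on fixed neighborhoods of the critical points other than $0$. Moreover,
\[
\theta_\lambda''\ge\bar\theta''>0\ \text{ on }[-\delta,\delta],\qquad\theta_\lambda'\ge\varepsilon\ \text{ on }[\lambda/4,\delta],\qquad\|\theta_\lambda''\|_\infty\le C/\lambda,
\]
with $C$ independent of $\lambda$. Consequently there is $R\ge M$, depending on $M$, $\bar\theta$, $\varepsilon$, $\chi$ and $\psi$ but not on $\lambda$, with the following property. For each small $\lambda$, every $\theta_0$ in a sufficiently small $C^2$ neighborhood of $\theta_\lambda$ satisfies (A1)--(A3) and \eqref{corner}, where $\alpha_0$ is its local minimum in $(-\lambda/4,\lambda/4)$. Choose $\lambda$ so small that Proposition \ref{prop:corner} gives $T^*\le T$. Then this neighborhood lies in $\mathcal B(M,T)$. Since $\varepsilon$ is arbitrary, the first assertion is proved.

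For the second, recall that $H$ is bounded on $C^\gamma$, so $\|u_x\|_{C^\gamma}\le C\|\omega\|_{C^\gamma}$. Put $U=\int_0^t\|u_x\|_\infty ds$. Integrating $D_t\omega=\theta_x$ and $D_t\theta_x=-u_x\theta_x$ along trajectories, with $\omega_0=0$, gives
\[
\|\omega\|_{C^\gamma}\le e^{U}\int_0^t\|\theta_x\|_{C^\gamma}ds,\qquad\|\theta_x\|_{C^\gamma}\le e^{U}\Big(\|\theta_0'\|_{C^\gamma}+C\int_0^t\|\omega\|_{C^\gamma}\|\theta_x\|_{C^\gamma}ds\Big).
\]
A continuity argument and Proposition \ref{prop:lwp} now yield $T^*\ge c\|\theta_0'\|_{C^\gamma}^{-1/2}$, where $c$ depends on $\gamma$ and $M$. So $\mathcal B(M,T)$ misses a $C^{1,\gamma}$ neighborhood of the constants.
\end{proof}

\begin{remark}
Two questions remain open. For a general $f$, Theorem \ref{thm:dense} does not decide whether the data with $T^*<\infty$ are dense in $C^\infty$. For an even convolution kernel, all solutions with nonconstant temperature blow up if $m(k)/k$ is strictly decreasing, while $\theta=\cos nx$, $\omega=t\theta_x$ is a global solution if $m(n)=0$. We do not know whether positivity of $m$ alone is sufficient for blow up.
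\end{remark}

\section{Appendix: The Cylinder}

Theorem \ref{thm:all} also covers the law obtained from the axisymmetric Euler equation with all curvature terms retained. Suppose that $\omega^\theta=\phi(r)\omega(z)$ in the cylinder $r<1$, where $\phi\ge0$ is bounded, and is bounded away from zero near $r=1$. The stream function solves
\[
-\big(\partial_r^2+r^{-1}\partial_r-r^{-2}+\partial_z^2\big)\Psi=\phi(r)\omega(z),\qquad\Psi=0\ \text{ at }r=0,1,
\]
and the velocity on the wall is $u=\partial_r\Psi(1,z)$. Let $h_k\ge0$ solve
\[
h_k''+r^{-1}h_k'-(r^{-2}+k^2)h_k=0,\qquad h_k(0)=0,\quad h_k(1)=1.
\]
For $k\ge1$ this is the ratio of Bessel functions $I_1(kr)/I_1(k)$. Green's identity shows that $u$ is given by \eqref{lawm} with
\[
m(k)=\int_0^1h_k(r)\phi(r)\,r\,dr.
\]
By the maximum principle, $h_k$ is nonincreasing in $k$. Also $h_k\ge r^{k+1}$, because $r^{k+1}$ is a subsolution with the same boundary values. Hence $m$ is nonincreasing and $m(k)\ge c/k$ for $k\ge1$. By Theorem \ref{thm:all}(a), this model has no global smooth periodic solution with nonconstant $\theta$.

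\end{document}
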